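# Exact limits on chemical order relaxation in liquids, set by its coupling to viscosity.

Claude

*Autonomous unpublished manuscript*

**Abstract**

**The energy landscape of a multicomponent glassformer carries two kinds of slow variable, the structure and the chemical order. Temperature jump experiments have shown that the second can outlast the first, and that it then relaxes almost exponentially, almost linearly, and with an almost Arrhenius time constant [1]. The usual explanation appeals to the large ratio $R$ of the two relaxation times. Here we show that, on every landscape obeying detailed balance, the three properties depend also on a second measurable number, the exponent $\xi$ with which the chemical relaxation time follows the viscosity. We determine exactly which values of $\xi$ are compatible with a given relaxation function. The departure from a single exponential is then at most $\xi/(R+\xi)$. The relative difference between up jump and down jump relaxation times is at most $(\xi/R)^{1/2}$ times a thermodynamic factor. The activation energy mixes chemical and structural barriers in the proportions $1-\xi$ and $\xi$, with a remainder of the same order. All three bounds are best possible for every $\xi$ and $R$. The factor $\xi$ survives in concentrated solutions, with constants independent of the number of ordering units. Slowness therefore enforces exponential and linear relaxation, but not the Arrhenius law.**

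The motion of a supercooled liquid reduces to vibration within basins of its energy landscape and occasional steps between them [2]. In a solution the steps are of two kinds. Most only rearrange the molecules, while a few change which is bound to which. Martinez and Angell [1] followed the second kind by watching Co(II) exchange between octahedral and tetrahedral sites in a fragile solvent. They found a relaxation slower than that of the structure, with a stretching exponent $\beta\approx0.8$, little difference between up and down jumps, and a nearly Arrhenius temperature dependence. They assigned this degree of freedom a "chemical fictive temperature" $T_{chm}$, and attributed its simple kinetics to averaging over the faster structural fluctuations.

Such averaging has been worked out for many models of dynamic disorder [3-5]. Model-free statements come from the theory of reversible Markov chains. Aldous and Brown [6] showed that the waiting time for a rare event is exponential to within $1/(R+1)$, where $R$ is the mean wait in units of the relaxation time of the chain. Their theory has recently been refined [7], and related bounds control the errors of reduced kinetic schemes [8,9]. These results make no use of the feature that sets the cobalt probe apart from other slow probes, which is that its relaxation time is not "slaved" to that of the solvent.

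Our aims in this report are (i) to find the exact relation between the degree of slaving and the shape of the chemical order relaxation, (ii) to obtain from it the best possible limits on non-exponentiality, non-linearity and non-Arrhenius behavior, and (iii) to carry the result from a dilute probe to interacting units. Proofs are given in the Methods section.

We consider any finite set of basins $\omega$, with equilibrium probabilities $\pi(\omega)>0$ and transition rates that obey detailed balance. Each basin has a chemical state $\sigma=0$ or $1$, and these states have populations $q=1-p$ and $p$. "Structural" steps preserve $\sigma$, and connect all basins of the same $\sigma$. "Chemical" steps change $\sigma$, and may rearrange the surroundings as they do so. The two chemical states may have entirely different structural landscapes, and no weak coupling is assumed.

The normalized equilibrium autocorrelation function of $\sigma$ is $\phi(t)=\sum_j a_je^{-t/\tau_j}$, with positive amplitudes of unit sum. Its mean time, initial rate and relative width are

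$$\tau=\sum_j a_j\tau_j,\qquad \bar k=\sum_j a_j/\tau_j,\qquad V=\tau^{-2}\sum_j a_j\tau_j^2-1. \qquad (1)$$

Let $\tau_s$ be the longest relaxation time of the structure at frozen chemical order. Multiplying the viscosity by $y$, in the sense of dividing every structural rate by $y$, changes $\tau$ to $\tau(y)$. The two numbers that concern us are

$$R=\tau/\tau_s,\qquad \xi=\left.\frac{d\ln\tau(y)}{d\ln y}\right|_{y=1}. \qquad (2)$$

The slaving exponent $\xi$ runs from 0 for a decoupled process to 1 for a diffusion controlled one. If a real change of solvent also slows the chemical steps, the measured exponent exceeds $\xi$, and our limits on non-exponentiality and non-linearity still hold with the measured value.

*Theorem 1. On every such landscape*

$$VR\;\le\;\xi\;\le\;1-\frac{1}{\bar k\tau}. \qquad (3)$$

*Conversely, every value in this interval is the slaving exponent of some landscape with the same $\phi(t)$, the same $\tau_s$, and any prescribed population $p$. At all times*

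$$|\phi(t)-e^{-t/\tau}|\;\le\;\frac{V}{1+V}\;\le\;\frac{\xi}{R+\xi}, \qquad (4)$$

*and the last bound is best possible for every $0<\xi\le1$ and $R>0$.*

Thus a chemical relaxation cannot be broad unless it is partly slaved, and cannot be strongly slaved unless it has a fast initial decay. The converse shows that there is no further restriction. At $\xi=1$, Eq. (4) takes the Aldous-Brown form. For a decoupled probe it is smaller by a factor of about $\xi$.

The origin of the effect is that probing the reaction at a finite frequency can do no more than thinning the solvent would do. For the Laplace transform $\hat\phi(z)$, at any $z\ge0$,

$$\frac1\tau\;\le\;\frac{1}{\hat\phi(z)}-z\;\le\;\frac{1}{\tau(y)},\qquad y=\frac{1}{1+z\tau_s}. \qquad (5)$$

If $\tau$ is indifferent to viscosity, the rate has no frequency dependence.

The longest structural time of a large sample may belong to a mode that the probe never feels. This does not weaken the result, because the proof gives the identity $V=\xi\tau_x/\tau$. Here $1/\tau_x$ is the initial structural decay rate of one specific variable, the fluctuation of the local chemical lifetime. Since $\tau_x\le\tau_s$, it may replace $\tau_s$ in Eq. (4) and in the next two theorems.

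We turn to non-linearity. Prepare the liquid in any way, and let it relax at temperature $T$. Write the initial probabilities as $\pi(1+h)$, and the initial displacement of $f=(\sigma-p)/\sqrt{pq}$ as $m\ne0$. This displacement fixes $T_{chm}$. Let $r(t)$ be the later displacement divided by $m$. For two preparations, labelled $+$ and $-$, let $\tau_\pm$ be the time integrals of $r_\pm$, and define

$$\chi^2=\left\langle (h_+/m_+-h_-/m_-)^2\right\rangle, \qquad (6)$$

where the average is over equilibrium at $T$. For temperature jumps, $\chi$ is a purely thermodynamic quantity. It vanishes linearly with the jump size whenever $dp/dT\neq0$.

*Theorem 2. For any two preparations, however far from equilibrium,*

$$|r_+(t)-r_-(t)|\le\chi\left[\phi(2t)-\phi(t)^2\right]^{1/2}\le\chi\left(\frac{\xi}{R+\xi}\right)^{1/2}, \qquad (7)$$

$$\frac{|\tau_+-\tau_-|}{\tau}\le\chi\left(\frac{\xi}{R}\right)^{1/2}. \qquad (8)$$

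*For every $\xi$ and $R$, temperature jumps on four-basin landscapes approach equality in Eq. (8), and give equality in the first inequality of Eq. (7).*

Non-linearity therefore requires non-exponentiality. Because of the square root, however, it can be the more persistent of the two as $R$ grows. The theorem also states how good a state variable $T_{chm}$ is, since two samples with the same $T_{chm}$ and different histories must follow the same curve to the accuracy of Eq. (7). The factor $\chi$ grows with the number of degrees of freedom retained. The bound is thus informative when the landscape is that of the probe and its cooperative neighborhood. Any independent remainder of the liquid drops out exactly.

For the temperature dependence, let $E(\omega)$ be the enthalpy of a basin, and let $E_0$ and $E_1$ be its averages in the two chemical states. Each step $e$ has a transition state enthalpy, which we measure from $qE_1+pE_0$. It also has a weight $w_e$, the fractional decrease of $\tau$ per fractional increase of its forward and backward rates. Let $E_c$ and $E_s$ be the weighted mean barriers of the chemical and the structural steps. Let $s^2=q\,\mathrm{Var}_1E+p\,\mathrm{Var}_0E$, with the variances taken within each chemical state.

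*Theorem 3. The apparent activation energy is*

$$\frac{d\ln\tau}{d(1/k_BT)}=(1-\xi)E_c+\xi E_s+\Delta,\qquad |\Delta|\le2s\left(\frac{\xi}{R}\right)^{1/2}, \qquad (9)$$

*and the bound on $\Delta$ is best possible for every $\xi$ and $R$.*

The fragility of the solvent enters through $\xi E_s$, a term that contains no factor $1/R$. The extremal landscapes of Theorem 1 can have $\xi=1$ at arbitrarily large $R$. They are then as exponential and linear as one pleases, yet as fragile as their solvent. This is the behavior of the slaved probes that were contrasted with cobalt in ref. 1.

Decoupling needs a further condition. Let $\kappa(\omega)$ be the total chemical rate out of a basin, and let $\delta k^2$ be its mean square deviation from the average for its chemical state, divided by $pq$. Then

$$\xi\le(\tau\,\delta k)^2/R. \qquad (10)$$

If the spread of local rates is comparable with $1/\tau$, the non-exponentiality is at most of order $R^{-2}$. At given $\chi$, $s$ and barrier heights, the non-linearity and the difference between the activation energy and $E_c$ are at most of order $R^{-1}$. A temperature-independent chemical barrier then gives all three of the observed properties.

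In a concentrated solution the units interact, and a single exponential is not expected. Now let $\sigma$ take any finite set of values, for instance the list of coordination states of all the ions. Let $e^{-tH}$ be the full propagator. Let $P$ project onto the mean-zero functions of $\sigma$, and let $Q$ project onto the remaining fluctuations. The memoryless rate law that reproduces all integrated chemical correlation functions has the rate matrix $K=(PH^{-1}P)^{-1}$, introduced by Hummer and Szabo [10]. We take $\xi$ to be the largest slaving exponent of any function of $\sigma$.

*Theorem 4. For all $t>0$, in the operator norm defined by the equilibrium mean square,*

$$\|Pe^{-tH}P-e^{-tK}\|\le\frac{4}{\pi\sqrt3}\,\frac{\xi\tau_s}{t},\qquad \|Qe^{-tH}P\|\le\left(\frac{8}{3\pi}\,\frac{\xi\tau_s}{t}\right)^{1/2}. \qquad (11)$$

*The first constant, about 0.74, cannot be replaced by one smaller than 0.30.*

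The first inequality limits the memory in the chemical kinetics, and the second limits their dependence on the initial structure. Neither constant involves the number of units or the strength of their interactions. Chemical order loses its memory on the time scale $\xi\tau_s$, which may be much shorter than $\tau_s$ itself.

These results bear directly on the cobalt data, if the small-jump curves of ref. 1 are identified with $\phi(t)$. (The error of that identification is itself bounded by Theorem 2, with $h_-/m_-=f$.) A stretched exponential has $V=\beta\,\Gamma(2/\beta)/\Gamma(1/\beta)^2-1$, which is 0.29 at $\beta=0.8$. Eq. (3) then demands $\xi\tau_s\ge0.29\,\tau$. A weaker version does not depend on the tails of the fit. At the time when $\phi(t)=0.585$, the fit gives $\phi(2t)-\phi(t)^2=0.051$, which requires $\xi\tau_s>0.05\,\tau$.

The residual stretching therefore cannot be left over from the averaging of a much faster solvent. Wherever $\tau$ exceeds the shear relaxation time more than twentyfold, $\beta=0.8$ requires a variable that is slower than shear relaxation. This could be a long-lived solvent heterogeneity, or a coordination state not resolved in the spectrum. The smaller $\xi$ is, the slower that variable must be.

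Ref. 1 also asked whether the chemical relaxation time is governed by the thermodynamics of ordering. For a two-state probe, the converse in Theorem 1 shows that the landscape description does not imply this. Any admissible kinetics can be combined with any $p$, separately at each temperature. A correlation found in real liquids would reflect some additional regularity of their landscapes.

Several parts of the argument have antecedents. The passage from a second moment to a uniform bound follows refs. 6 and 11. Agmon [5] found by expansion that non-exponentiality is absent at first order in the viscosity, and Eqs. (4) and (10) make this a general inequality. The upper limit in Eq. (3) is of the type known from variational theories of composites and of fluctuating environments [12,13]. The leading terms of Eq. (9) are analogous to the degree of rate control formula of catalysis [14]. The use of the Schwarz inequality in Eq. (7) resembles that of Berthier *et al.* [15], and the result is an exact counterpart of the empirical correlation between non-linearity and non-exponentiality in glasses [16]. Fornace and Lindsey [9] used contour integration to bound the error of a whole compressed propagator by an unresolved relaxation time divided by $t$. Theorem 4 adapts their method to the chemical variables, and gains the factor $\xi$. To our knowledge the lower limit in Eq. (3), the completeness of that interval, and the resulting sharp bounds are new.

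In summary, we have found the exact range of viscosity dependence that a given chemical order relaxation permits. The single ratio $\xi/R$ sets the best possible limits on its non-exponentiality, its non-linearity and the remainder in its activation energy, while $\xi$ itself sets its share of the solvent's fragility. The results assume Markov dynamics with detailed balance, and concern isothermal evolution after an arbitrary preparation. They do not give $T_{chm}$ during continuous cooling. They can be tested by measuring the relaxation function and its viscosity exponent on the same probe.

**Methods**

*Notation.* We use the scalar product $\langle u,v\rangle=\sum_\omega\pi uv$, and work with functions of zero mean. With transition rates $W$, put $(Au)(\omega)=\sum_{\omega'}W(\omega,\omega')[u(\omega)-u(\omega')]$, summed over structural steps. Define $B$ likewise for chemical steps. By detailed balance both operators are self-adjoint and non-negative. We assume that chemical steps connect the chemical states, so that $H=A+B$ is invertible. By the definition of $\tau_s$,

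$$AP=0,\qquad A\ge Q/\tau_s. \qquad (12)$$

For two chemical states, $P$ is the projector onto $f$, and $\phi(t)=\langle f,e^{-tH}f\rangle$. The local chemical lifetime is represented by $g=H^{-1}f$. We have

$$\tau=\langle f,g\rangle=\langle g,Hg\rangle,\qquad \bar k=\langle f,Bf\rangle,\qquad \|Qg\|^2=V\tau^2.$$

Differentiating $\tau(y)=\langle f,(A/y+B)^{-1}f\rangle$ gives

$$\langle g,Ag\rangle=\xi\tau,\qquad \langle g,Bg\rangle=(1-\xi)\tau. \qquad (13)$$

*Eqs. (3), (4), (5) and (10).* Eqs. (12) and (13) give $\xi\tau\ge V\tau^2/\tau_s$, which is the lower limit in Eq. (3). When $V>0$, defining $\tau_x=\|Qg\|^2/\langle g,Ag\rangle$ gives the stated identity. Since $Af=0$, we have $1=\langle f,Hg\rangle=\langle f,Bg\rangle$. The Schwarz inequality for $B$ then gives $1\le\bar k(1-\xi)\tau$, which is the upper limit.

Brown [11] proved that a survival function with increasing mean residual life, mean $\mu$ and second moment $\mu_2$ differs from $e^{-t/\mu}$ by at most $\rho/(1+\rho)$, where $\rho=\mu_2/2\mu^2-1$. Mixtures of exponentials belong to this class. For $\phi$ we have $\mu=\tau$ and $\rho=V$, and Eq. (4) follows.

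For Eq. (5), use

$$1/\hat\phi(z)=\min_{u=Qu}\langle f+u,(z+H)(f+u)\rangle .$$

The quantity minimized is $z+z\|u\|^2+\langle u,Au\rangle+\langle f+u,B(f+u)\rangle$. Inserting $0\le z\|u\|^2\le z\tau_s\langle u,Au\rangle$ gives the two limits.

For Eq. (10), take the product of $Hg=f$ with $Qg$, and write $g=\tau f+Qg$. Then

$$\xi\tau=-\tau\langle Qg,Bf\rangle-\langle Qg,BQg\rangle\le\tau\|Qg\|\,\|QBf\|.$$

Since $Bf=\pm\kappa/\sqrt{pq}$, with the sign fixed by $\sigma$, we have $\|QBf\|=\delta k$. Inserting $\|Qg\|^2\le\xi\tau\tau_s$ gives Eq. (10).

*The converse in Theorem 1.* Let $\mathcal K$ be the span of $f,Hf,H^2f,\dots$, which is invariant under $H$ and $Q$. On it, $B_0=H-Q/\tau_s$ is non-negative by Eq. (12). The vectors $B_0^nf$ also span $\mathcal K$, because their span contains $f$ and is therefore invariant under $H$. Hence $B_0$ has distinct eigenvalues $k_i\ge0$, in which $f$ has weights $\nu_i>0$.

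By a "medium" we mean a finite set of structures $x$ with probabilities, a reversible rate operator $A'$ (not necessarily connected), and local rates $k(x)\ge0$. We require that the constant function have the spectral weights $\nu_i$ at the eigenvalues $k_i$ of $A'+k$.

From a medium we build a landscape of basins $(\sigma,x)$. The structure moves according to $A'$, and is also redrawn from equilibrium at rate $1/\tau_s$, as in the random modulation model of Anderson and Kubo [17]. The chemical rates are $p\,k(x)$ for $0\to1$ and $q\,k(x)$ for $1\to0$. Detailed balance holds for any $p$.

On functions $f(\sigma)\psi(x)$, the new $H$ acts as $A'+k+(1-\Pi)/\tau_s$, where $\Pi$ averages over $x$. Equality of spectral weights gives an isometry on $\mathcal K$ that takes $f$ to the constant function, $B_0$ to $A'+k$, and $Q$ to $1-\Pi$. The new landscape therefore has the original $\phi(t)$. Its longest structural time is at most $\tau_s$. Appending an independent structural variable of relaxation time $\tau_s$ makes it exactly $\tau_s$, and changes nothing else.

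Medium I has structures $i$ with probabilities $\nu_i$, rates $k(i)=k_i$, and $A'=0$. Then $Ag=Qg/\tau_s$, so $\xi$ equals the lower limit in Eq. (3).

For medium II, represent a zero eigenvalue of $B_0$, if there is one, by an isolated structure with $k=0$ and the corresponding weight. Let $f'$ be the component of $f$ in the range of $B_0$. Orthonormalize $B_0f',B_0^2f',\dots$ by the Lanczos procedure [18]. With suitable signs, $B_0$ becomes a positive definite tridiagonal matrix $J$ with negative entries next to the diagonal, and $Jf'$ is a positive multiple of the first basis vector. The inverse of such a matrix has positive entries, so all components $f'_i$ are positive.

Assign the probabilities $f_i'^2$, the rates $W(i,j)=-J_{ij}f'_j/f'_i$ for $j\neq i$, and the local rates $k(i)=(Jf')_i/f'_i$. These obey detailed balance, and the map $\psi_i\mapsto f'_i\psi_i$ carries $A'+k$ into $J$. They therefore define a medium. Only $k(1)$ is non-zero, so $B$ has rank one on the functions $f\psi$. The Schwarz inequality is then an equality, and $\xi$ equals the upper limit.

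Finally, take the union of media I and II with total probabilities $1-\alpha$ and $\alpha$. This is again a medium. The function $g/f$ is a fixed polynomial in $A'+k$ applied to the constant function, so its values on each part do not depend on $\alpha$. By Eq. (13), $\xi$ is linear in $\alpha$ and sweeps out the whole interval.

*The extremal landscape.* Given $\xi$ and $R$, put $c=\xi/(R+\xi)$. Use the construction above with $A'=0$ and two structures. The first has probability $1-c$ and rate $k_1=c(1-\xi)/(\xi\tau_s)$. The second has probability $c$ and rate $k_2\to\infty$. For $t>0$,

$$\phi(t)\to(1-c)\,e^{-(k_1+c/\tau_s)t}.$$

Hence $\tau\to R\tau_s$ and $V\to c/(1-c)=\xi/R$. The slaving exponent equals $VR$, and so tends to $\xi$. The difference from $e^{-t/\tau}$ approaches $c$ at short times, which proves that Eq. (4) is sharp.

*Theorem 2.* The response is $r(t)=\langle h,e^{-tH}f\rangle/m$, with $m=\langle h,f\rangle$. The function $d=h_+/m_+-h_-/m_-$ has zero mean and is orthogonal to $f$. Thus

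$$r_+-r_-=\langle d,Qe^{-tH}f\rangle,\qquad \tau_+-\tau_-=\langle d,Qg\rangle.$$

Since $\|Qe^{-tH}f\|^2=\phi(2t)-\phi(t)^2$, the Schwarz inequality gives the first part of Eq. (7). With Eq. (3) it also gives Eq. (8).

For $u,\lambda\in[0,1]$, concavity gives $u^\lambda-u\le1-\lambda$. It follows that $|e^{-t/\tau_j}-e^{-t/\theta}|\le|1-\tau_j/\theta|$ for any $\theta>0$. Now $\phi(2t)-\phi(t)^2$ is the variance of $e^{-t/\tau_j}$ under the weights $a_j$. Choosing $\theta=\tau(1+V)$,

$$\phi(2t)-\phi(t)^2\le\sum_ja_j(1-\tau_j/\theta)^2=\frac{V}{1+V},$$

which completes Eq. (7).

For sharpness, take the extremal landscape. Give the structural and chemical variables the same enthalpy and entropy differences, so that $p=c$ at all temperatures. If $Y$ is the normalized structural variable, a temperature jump prepares $h=m(f+Y)+m^2fY$. Hence $d=(m_+-m_-)fY$. Both $Qg$ and $Qe^{-tH}f$ are also multiples of $fY$, so both Schwarz inequalities are equalities.

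*Theorem 3.* Put $b=1/k_BT$. Write $\pi(\omega)=e^{-bF(\omega)}/Z$, and write the equilibrium flux through a step as $\Phi_e=e^{-bF_e}/Z$. The enthalpies $E(\omega)$ and $E_e$ are the derivatives of $bF(\omega)$ and $bF_e$ with respect to $b$. If $\nabla_eu$ is the change of $u$ across a step, with each pair of basins counted once, then

$$\tau=\max_u\Big[2\langle f,u\rangle-\sum_e\Phi_e(\nabla_eu)^2\Big],$$

and the maximum is attained at $u=g$. Therefore $w_e=\Phi_e(\nabla_eg)^2/\tau$. By Eq. (13), the structural weights sum to $\xi$ and the chemical weights to $1-\xi$. Differentiating at the maximum,

$$\frac{d\tau}{db}=2\sum_\omega g\,\partial_b(\pi f)+\tau\sum_ew_e(E_e-\langle E\rangle).$$

Insert $g=\tau f+Qg$. Differentiating $\langle f^2\rangle=1$ gives

$$2\sum_\omega f\,\partial_b(\pi f)=-\langle f^2(E-\langle E\rangle)\rangle=\langle E\rangle-qE_1-pE_0.$$

Since $Qg$ is orthogonal to every function of $\sigma$, including $\partial_bf$, it contributes $-2\langle f(E-E_\sigma),Qg\rangle$. This proves Eq. (9), with

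$$\Delta=-2\langle f(E-E_\sigma),Qg\rangle/\tau.$$

As $\|f(E-E_\sigma)\|=s$, we obtain $|\Delta|\le2s\sqrt V$. At a given temperature the basin enthalpies may be chosen freely without changing the free energies. Choosing $E-E_\sigma\propto Qg/f$ in the extremal landscape shows that the bound is sharp.

*Theorem 4.* Put $M=QHQ$ on the range of $Q$, and $U=-M^{-1}QHP$. The Schur complement formula gives $PHP=K+U^*MU$. For $v=Pv$ it also gives $v+Uv=H^{-1}Kv$. Applying Eqs. (12) and (13) to the chemical variable $Kv$,

$$\|Uv\|^2\le\xi\tau_s\langle v,Kv\rangle. \qquad (14)$$

Completing the square shows also that $\langle Pu,KPu\rangle\le\langle u,Hu\rangle$ for every $u$.

Define $G=P(z+H)^{-1}P$, $G_0=(z+K)^{-1}$ and $N=(1+zM^{-1})^{-1}$. Block elimination gives $G^{-1}=z+K+zU^*NU$, and so

$$G-G_0=-z\,G_0U^*NUG,\qquad Q(z+H)^{-1}P=NUG. \qquad (15)$$

On the rays $z=\varrho e^{\pm2\pi i/3}$, every $\lambda\ge0$ satisfies $|z+\lambda|^2\ge\varrho\lambda$ and $|1+z\lambda|^2\ge3/4$. Hence $\|N\|\le2/\sqrt3$. By Eq. (14) and the inequality following it, both $\|UG_0\|$ and $\|UG\|$ are at most $(\xi\tau_s/\varrho)^{1/2}$. The two expressions in Eq. (15) are thus bounded by $2\xi\tau_s/\sqrt3$ and $2(\xi\tau_s/3\varrho)^{1/2}$ respectively.

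The rays enclose the spectra of $-H$ and $-K$. Inverting the Laplace transform along them integrates these bounds against $\pi^{-1}e^{-\varrho t/2}d\varrho$, which gives Eq. (11).

In the extremal landscape with $c\to0$, the ratio $t\,|\phi(t)-e^{-t/\tau}|/(\xi\tau_s)$ tends to $x|x-1|e^{-x}$, where $x=t/\tau$. This exceeds 0.30 at $x=2.6$, which proves the last assertion.
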